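\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{maindef}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}
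\newcommand{\lsl}{\mathfrak{sl}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ob}{\overline{\mathcal{O}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title[Premet's question on finite $W$-algebras]{Premet's question on finite $W$-algebras and distinguished nilpotent elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $e$ be a nilpotent element of a complex simple Lie algebra $\g$. Premet asked whether every ad-nilpotent subalgebra whose orbit through $e$ is free and Lagrangian yields, by quantum Hamiltonian reduction, the finite $W$-algebra of $e$. We settle this question for all $\g$ and all $e$, with no grading hypothesis: the answer is positive if and only if $e$ is zero or distinguished. For distinguished $e$ we connect any such subalgebra to the standard one by a chain of changes of polarization, and we obtain Skryabin's equivalence for it. For every other nonzero $e$ we construct a subalgebra whose reduction is not Morita equivalent to any finite $W$-algebra.
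\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Throughout, $\g$ is a finite-dimensional simple Lie algebra over $\C$, with adjoint group $G$ and enveloping algebra $U=U(\g)$. We write $Z(\g)$ for the centre of $U$, and identify $\g$ with $\g^*$ by the Killing form $\la\,,\ra$. Fix a nilpotent element $e$, with orbit $\OO$ and centralizer $\g^e$, and put $\chi=\la e,\cdot\ra$.

A subalgebra of $\g$ is \emph{ad-nilpotent} if all its elements are. Such a subalgebra $\m$ is called \emph{$\chi$-admissible} if
\[
(\chi1)\ \ \chi([\m,\m])=0,\qquad (\chi2)\ \ \m\cap\g^e=0,\qquad (\chi3)\ \ \dim\m=\tfrac12\dim\OO .
\]
With $\m_\chi=\{x-\chi(x): x\in\m\}$, one attaches to it the module and the algebra
\[
Q(\m)=U/U\m_\chi,\qquad H(\m)=Q(\m)^{\ad\m}\simeq\End_\g(Q(\m))^{\rm op}.
\]
The basic example comes from an $\lsl_2$-triple $(e,h,f)$. Let $\g(j)$ be the eigenspaces of $\ad h$, and let $\fl\subset\g(-1)$ be Lagrangian for the form $\chi([\cdot,\cdot])$. Then $\fl\oplus\bigoplus_{j\le-2}\g(j)$ is $\chi$-admissible, and we call it a \emph{Dynkin subalgebra}. The corresponding algebra is the \emph{finite $W$-algebra} $H_e$ of Premet \cite{Pr2}. The following question of Premet is the starting point of Sadaka's papers \cite{Sa1,Sa2}.

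\begin{question}\label{q:Premet}
Is $H(\m)$ isomorphic to $H_e$ for every $\chi$-admissible subalgebra $\m$?
\end{question}

\subsection{}
In positive characteristic, the analogous statement for reduced enveloping algebras is true \cite[Proposition 2.6]{Pr2}. Over $\C$, Gan and Ginzburg \cite{GG} proved that $H_e$ is independent of $\fl$. Brundan and Goodwin \cite{BG} obtained a positive answer for the subalgebras that come from good gradings; see also \cite{Lo}, and \cite{GJ} for further subalgebras arising in reduction by stages. Sadaka \cite{Sa2} introduced the wider class of admissible gradings, and obtained a positive answer for the $b$-optimal ones and for many orbits whose reductive centralizer has rank one.

These results all assume that $\m$ is compatible with a grading in which $e$ is homogeneous. This is also true of the positive answer for distinguished $e$ recorded in \cite[\S1.4]{Sa2}: the argument there shows that an admissible grading is a multiple of a Dynkin grading, and it does not apply to other subalgebras. The grading provides a contracting action on $e+\m^\perp$ and a Kazhdan filtration on $Q(\m)$. Conditions $(\chi1)$--$(\chi3)$ alone provide neither.

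\subsection{}
Recall that $e$ is \emph{distinguished} if $\g^e$ consists of nilpotent elements. Our main result answers Question~\ref{q:Premet} for every orbit. Morita equivalences are understood to be $\C$-linear.

\begin{mainthm}\label{t:A}
The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $H(\m)\simeq H_e$ for every $\chi$-admissible subalgebra $\m$;
\item[(ii)] $H(\m)$ is Morita equivalent to $H_e$ for every $\chi$-admissible subalgebra $\m$;
\item[(iii)] $e$ is zero or distinguished.
\end{enumerate}
\end{mainthm}

The positive half rests on the following notion, an ungraded counterpart of the connectedness of gradings in \cite{BG,Sa2}.

\begin{maindef}\label{d:conn}
Two $\chi$-admissible subalgebras are \emph{adjacent} if both lie in an ad-nilpotent subalgebra $\fu$ with $\fu\cap\g^e=0$. They are \emph{connected} if they are joined by a finite sequence of $\chi$-admissible subalgebras in which consecutive terms are adjacent.
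\end{maindef}

\begin{mainthm}[Theorem~\ref{t:conn} and Corollary~\ref{c:Skr}]\label{t:B}
If $e$ is distinguished, every $\chi$-admissible subalgebra $\m$ is connected to a Dynkin subalgebra. Consequently $H(\m)\simeq H_e$ as $Z(\g)$-algebras, and Skryabin's equivalence holds for $\m$.
\end{mainthm}

\begin{mainthm}[Theorem~\ref{t:counter}]\label{t:C}
If $e$ is neither zero nor distinguished, there is a $\chi$-admissible subalgebra $\m$ such that $H(\m)$ is not Morita equivalent to the finite $W$-algebra of any nilpotent element of any simple Lie algebra.
\end{mainthm}

For $e=0$ the only $\chi$-admissible subalgebra is $0$, so these two theorems imply Theorem~\ref{t:A}. The smallest counterexample lies in $\lsl_3$ (Example~\ref{ex:sl3}).

\subsection{}
To prove Theorem~\ref{t:B} we have to produce a grading from an ungraded subalgebra. We enlarge and shrink $\m$ in all ways that keep its orbit through $e$ coisotropic. Among the gradings compatible with the subalgebras so obtained, we take one of largest norm, and it turns out to be a Dynkin grading. The elementary moves are a form of the root exchange of Ginzburg, Rallis and Soudry \cite{GRS}. The idea of deforming a grading until a distinguished element appears is used for automorphic Fourier coefficients in \cite{GGKPS}, which builds on \cite{GGS}. The use of an extremal norm is modelled on Kempf \cite{Ke}.

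For Theorem~\ref{t:C} we tilt a standard subalgebra in the direction of a nilpotent element $z\in\g^e$, in such a way that $z$ takes exactly two values on $\Ob\cap(e+\m^\perp)$. The algebra $H(\m)$ then has a quotient with a central character in which the locally ad-nilpotent element $z$ has two eigenvalues. We show that this never happens in a finite $W$-algebra. Both steps use reduction modulo $p$ in the manner of Premet \cite{Pr4}; compare also the use of the centre modulo $p$ in \cite{BK}. There is no conflict with \cite[Proposition 2.6]{Pr2}, which involves only the point $e$ of $e+\m^\perp$.

Section~\ref{s:adj} treats adjacent subalgebras, and Section~\ref{s:conn} proves Theorem~\ref{t:B}. Section~\ref{s:modp} contains the modular arguments, and Section~\ref{s:counter} proves Theorem~\ref{t:C}.

\section{Adjacent subalgebras and the isomorphism problem}\label{s:adj}

In this section $e$ is arbitrary.

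\subsection{}
Put $\omega(x,y)=\chi([x,y])$. This form has kernel $\g^e$, so it is symplectic on $\g/\g^e$. For a subspace $V\subset\g$, let $V^\omega$ and $V^\perp$ be its orthogonals in $\g$ for $\omega$ and for the Killing form.

An ad-nilpotent subalgebra $\fu$ is \emph{free} if $\fu\cap\g^e=0$, and \emph{coisotropic} if $\fu^\omega\subset\fu+\g^e$. A \emph{polarization} of $\fu$ is a subalgebra which is a maximal $\omega$-isotropic subspace of $\fu$. An ad-nilpotent subalgebra is $\chi$-admissible exactly when it maps isomorphically onto a Lagrangian subspace of $\g/\g^e$. Therefore, \emph{if $\fu$ is free and coisotropic, its polarizations are precisely the $\chi$-admissible subalgebras that it contains.}

The next lemma is Kirillov's classical argument; cf.\ \cite[Chapter 6]{Di}.

\begin{lemma}\label{l:pol}
Every ad-nilpotent subalgebra $\fu$ has a polarization. Any two polarizations are joined by a finite sequence of polarizations in which consecutive terms are hyperplanes of a common subalgebra of $\fu$.
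\end{lemma}

\begin{proof}
We use induction on $\dim\fu$, and may assume $\omega|_\fu\ne0$. A complete flag of ideals of $\fu$ contains consecutive terms $\fa\subset\fa'=\fa\oplus\C y$ with $\fa\subset\fu^\omega$ and $y\notin\fu^\omega$. We have $[\fu,y]\subset\fa$. Since $\fa'$ is an ideal, the hyperplane $\fu'=\fu\cap(\fa')^\omega$ is a subalgebra. Every polarization of $\fu'$ contains $y$, and hence is a polarization of $\fu$.

Let $\m$ be a polarization of $\fu$ not contained in $\fu'$. Then $\fa\subset\m$ and $y\notin\m$. So $\m\oplus\C y$ is a subalgebra, and its hyperplane $(\m\cap\fu')\oplus\C y$ is a polarization of $\fu'$. The induction hypothesis for $\fu'$ gives both assertions.
\end{proof}

\subsection{}
We write $\HH^i$ for Lie algebra cohomology. A subalgebra $\m$ acts on $Q(\m)$ by the adjoint action.

\begin{proposition}\label{p:adj}
If $\m$ and $\m'$ are connected, then $H(\m)\simeq H(\m')$ as $Z(\g)$-algebras, and $\HH^i(\m,Q(\m))\simeq\HH^i(\m',Q(\m'))$ for all $i$.
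\end{proposition}

\begin{proof}
By Lemma~\ref{l:pol}, we may assume that $\m$ and $\m'$ are distinct hyperplanes of a free ad-nilpotent subalgebra $\fw$. Both are ideals of $\fw$, so $\fk=\m\cap\m'$ contains $[\fw,\fw]$. Also $\omega(\fw,\fk)=0$. As $\fw$ is too large to be isotropic, we can write $\m=\fk\oplus\C x$ and $\m'=\fk\oplus\C y$ with $\omega(y,x)=1$.

The Lie algebra $\fw$ acts on $P=U/U\fk_\chi$ both by the adjoint action and by right multiplication. Let $r$ be right multiplication by $x-\chi(x)$. For $w\in\fw$ we have $[\ad w,r]=\omega(w,x)$ on $P$. By the PBW theorem there is an exact sequence of $\m$-modules
\[
0\longrightarrow P\overset{r}{\longrightarrow}P\longrightarrow Q(\m)\longrightarrow0 .
\]
The element $y$ acts on $\HH^i(\m,P)$ by a locally nilpotent operator $D$ with $[D,r]=1$. It follows that $\HH^i(\m,P)\simeq\C[r]\otimes\ker D$, with $D$ acting as $d/dr$. In particular $r$ is injective and $D$ is surjective on every $\HH^i(\m,P)$.

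The long exact sequence now identifies $\HH^i(\m,Q(\m))$ with $\operatorname{coker}r$. The Hochschild--Serre sequence identifies $\HH^i(\fw,P)$ with $\ker D$. Hence the natural map
\[
\HH^i(\fw,P)\longrightarrow\HH^i(\m,Q(\m))
\]
is bijective. For $i=0$ it is a homomorphism of $Z(\g)$-algebras. The same holds for $\m'$.
\end{proof}

Call a $\g$-module a \emph{Whittaker module} for $\m$ if each of its vectors is killed by a power of $\m_\chi$.

\begin{corollary}\label{c:Skr}
Suppose that $\m$ is connected to a Dynkin subalgebra. Then $H(\m)\simeq H_e$ as $Z(\g)$-algebras, and $Q(\m)\otimes_{H(\m)}-$ is an equivalence from $H(\m)$-modules to Whittaker modules for $\m$.
\end{corollary}

\begin{proof}
The first assertion is contained in Proposition~\ref{p:adj}. Put $Q=Q(\m)$. For a Dynkin subalgebra the groups $\HH^i(\m,Q)$, $i>0$, vanish \cite[\S5]{GG}, so they vanish for $\m$. We have $\Ext^i_U(Q,V)=\HH^i(\m,V\otimes\C_{-\chi})$. Thus these functors commute with direct sums, vanish for $i>\dim\m$, and vanish on $Q$ for $i>0$.

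A Whittaker module $V$ is a sum of quotients of modules $U\otimes_{U(\m)}F$, where $F$ is finite-dimensional with all composition factors $\C_\chi$. Such an induced module is an iterated extension of copies of $Q$, hence a direct sum of them. So $V$ is a quotient of a direct sum of copies of $Q$ by a Whittaker module. Descending induction on $i$ gives $\Ext^i_U(Q,V)=0$ for all $i>0$. Therefore $Q$ is a finitely generated projective generator of the category of Whittaker modules.
\end{proof}

\section{Connectedness for distinguished elements}\label{s:conn}

We keep the notation of Section~\ref{s:adj}, and assume in this section that $e$ is distinguished. Our goal is the following theorem.

\begin{theorem}\label{t:conn}
Every coisotropic ad-nilpotent subalgebra is free. Every $\chi$-admissible subalgebra is connected to a Dynkin subalgebra.
\end{theorem}

We first allow moves that might destroy freeness, but along which $\fu\cap\g^e$ can only grow. We then show that such moves lead to a Dynkin subalgebra. Since that subalgebra is free, so were all the intermediate ones.

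\subsection{}
For ad-nilpotent subalgebras $\fu,\fu'$, write $\fu\to\fu'$ if
\[
\fu\subset\fu'\qquad\text{or}\qquad \fu\cap(\fu')^\omega\subset\fu'\subset\fu .
\]

\begin{lemma}\label{l:move}
If $\fu$ is coisotropic and $\fu\to\fu'$, then $\fu'$ is coisotropic and $\fu\cap\g^e\subset\fu'$.
\end{lemma}

\begin{proof}
The first case is clear. In the second, $\fu\cap\g^e\subset\fu\cap\fu^\omega\subset\fu\cap(\fu')^\omega\subset\fu'$. Since $\fu$ is coisotropic, $\fu^\omega=(\fu\cap\fu^\omega)+\g^e\subset\fu'+\g^e$. Taking orthogonals gives $(\fu')^\omega\subset\fu+\g^e$. Hence $(\fu')^\omega=(\fu\cap(\fu')^\omega)+\g^e\subset\fu'+\g^e$.
\end{proof}

Fix a coisotropic ad-nilpotent subalgebra $\fu_0$. Let $\mathcal R$ be the set of subalgebras reached from $\fu_0$ by finitely many moves. They are all coisotropic.

\subsection{}
Call an element of $\g$ \emph{rational} if it is semisimple and its adjoint eigenvalues lie in $\Q$. A $\Q$-grading $\Gamma:\g=\bigoplus\g_j$ is the eigenspace decomposition of a unique rational element $h_\Gamma$. We use the usual notation $\g_{\le j}$, $\g_{<j}$, and set
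\[
\|\Gamma\|^2=\la h_\Gamma,h_\Gamma\ra=\sum_jj^2\dim\g_j .
\]
Let $\mathcal X$ be the set of pairs $(\n,\Gamma)$, where $\n\in\mathcal R$ is the nilradical of a Borel subalgebra and $\Gamma$ is a $\Q$-grading such that
\[
\n\subset\g_{\le0},\qquad e\in\g_{\le2}.
\]
We do not require $e$ to be homogeneous. The trivial grading shows that $\mathcal X\neq\varnothing$.

\begin{lemma}\label{l:max}
The function $\|\Gamma\|^2$ attains a maximum on $\mathcal X$.
\end{lemma}

\begin{proof}
Let $\n\in\mathcal R$ be the nilradical of $\fb=\fh\oplus\n$, where $\fh$ is a Cartan subalgebra. Order the roots so that those of $\n$ are negative. Let $\Sigma$ be the set of positive roots along which $e$ has a nonzero component.

If $(\n,\Gamma)\in\mathcal X$, the parabolic subalgebra $\g_{\le0}$ contains $\fb$. The element $h_\Gamma$ lies in the radical of $\g_{\le0}$, hence in $\fb$. Conjugating $\Gamma$ by $\exp\ad\n$ changes neither its norm nor the spaces $\g_{\le j}$, so we may assume $h_\Gamma\in\fh$. Thus the values of $\|\Gamma\|^2$ for this $\n$ are the values of $\la x,x\ra$ at the rational points of the polyhedron
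\[
\Pi_\Sigma=\{x\in\fh_{\mathbb R}:\ \alpha(x)\ge0\text{ for all }\alpha>0,\ \ \alpha(x)\le2\text{ for all }\alpha\in\Sigma\}.
\]

Suppose that some simple root occurs in no element of $\Sigma$, and let $t$ be the corresponding fundamental coweight. Then $[e,t]\in\n$, so $\omega(t,\n)=\la[e,t],\n\ra=0$. As $\n$ is coisotropic, $\g^e$ meets $t+\n$. But $t+\n$ contains no nilpotent element, and $e$ is distinguished, a contradiction.

Hence $\Pi_\Sigma$ is bounded. The convex function $\la x,x\ra$ attains its maximum on it at a vertex, which is rational. This maximum depends only on $\Sigma$ as a subset of the abstract root system, and there are finitely many such subsets.
\end{proof}

\begin{lemma}\label{l:dynkin}
Let $(\n,\Gamma)\in\mathcal X$ realize the maximum, and let $e'$ be the component of $e$ in $\g_2$. Then $e'$ is distinguished, $\Gamma$ is a Dynkin grading for $e'$, and $\g_{<0}\in\mathcal R$.
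\end{lemma}

\begin{proof}
We have $\n=\n_0\oplus\g_{<0}$ with $\n_0\subset\g_0$. Since $e\in\g_{\le2}$, we have $\omega(\g_{<0},\g_{\le-2})=0$, and
\[
\omega(x,y)=\la[e',x],y\ra\qquad(x\in\g_0,\ y\in\g_{\le-2}).
\]
So the $\omega$-orthogonal of $\g_{\le-2}$ in $\n$ is the subalgebra
\[
\fv=\n_0^{e'}\oplus\g_{<0},
\]
where the superscript denotes the centralizer. As $\g_{\le-2}\subset\fv$, we get $\n\cap\fv^\omega\subset\fv$. Thus $\fv\in\mathcal R$.

\emph{Claim.} Let $t\in\g_0^{e'}$ be rational. Suppose that $\la h_\Gamma,t\ra\ge0$, and that $\n_0^{e'}$ lies in the sum of the eigenspaces of $\ad t$ with eigenvalues $\le0$. Then $t=0$.

Indeed, let $\Gamma':\g=\bigoplus\g'_j$ be defined by $h_\Gamma+\varepsilon t$, with $\varepsilon>0$ rational and small. Then $\g_{<0}\subset\g'_{<0}$, $\g_{<2}\subset\g'_{<2}$ and $e'\in\g'_2$. Hence $\fv\subset\g'_{\le0}$ and $e\in\g'_{\le2}$. Choose a Borel subalgebra of $\g'_{\le0}$ containing $\fv$. Its nilradical $\n'$ contains $\fv$, so $(\n',\Gamma')\in\mathcal X$. If $t\ne0$, then $\|\Gamma'\|^2>\|\Gamma\|^2$, which is impossible. This proves the claim.

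Choose an $\lsl_2$-triple $(e',h',f')$ with $h'\in\g_0$ and $f'\in\g_{-2}$; if $e'=0$, take $h'=f'=0$. Any element centralizing this triple is orthogonal to $h'=[e',f']$.

First take $t=h_\Gamma-h'$. It is rational and centralizes the triple, so $\la h_\Gamma,t\ra=\la t,t\ra\ge0$. On $\g_0^{e'}$ it acts as $-h'$, hence with eigenvalues $\le0$. The claim gives $h_\Gamma=h'$.

Now $\g_0^{e'}$ is the centralizer of the triple, which is the Lie algebra of a reductive subgroup of $G$. Suppose that it is nonzero, and choose a Borel subalgebra of it containing $\n_0^{e'}$. The differential of a nontrivial antidominant cocharacter is then a nonzero element $t$ satisfying the hypotheses of the claim. So $\g_0^{e'}=0$. This means that $e'$ is distinguished, and that $\fv=\g_{<0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:conn}]
Keep the notation of the last proof. Distinguished elements are even \cite[\S8.2]{CM}, so $\fv=\g_{\le-2}$ and $e\in e'+\g_{\le0}=e'+\fv^\perp$. The subalgebra $\fv$ is both isotropic and coisotropic for $\omega$. Hence
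\[
\dim\OO\le2\dim\fv=\dim G\cdot e' .
\]
By \cite[Lemma 2.1]{GG}, we can write $e=g\cdot x$ with $g\in\exp\ad\fv$ and $x$ in the Slodowy slice $e'+\g^{f'}$. Every point of this slice other than $e'$ has an orbit of dimension greater than $\dim G\cdot e'$. So $e=g\cdot e'$, and $\fv=g\cdot\fv$ is the Dynkin subalgebra of the triple $(e,g\cdot h',g\cdot f')$.

We thus have a sequence $\fu_0\to\fu_1\to\dots\to\fu_r=\fv$ whose last term is free. By Lemma~\ref{l:move}, all the $\fu_i$ are free and coisotropic. This proves the first assertion.

Suppose now that $\fu_0$ is $\chi$-admissible, and choose a polarization $\m_i$ of each $\fu_i$. These are $\chi$-admissible, with $\m_0=\fu_0$ and $\m_r=\fv$. Both $\m_i$ and $\m_{i+1}$ lie in the larger of $\fu_i$ and $\fu_{i+1}$, so they are adjacent.
\end{proof}

\begin{example}
A distinguished element can have $\chi$-admissible subalgebras which are not Dynkin subalgebras. Let $\g=\mathfrak{sp}_6$, with simple roots $\alpha_1,\alpha_2,\alpha_3$, where $\alpha_3$ is long. The element $e=e_{\alpha_1}+e_{\alpha_1+\alpha_2}+e_{\alpha_2+\alpha_3}$ has Jordan type $(4,2)$, so it is distinguished. The span $\n$ of the negative root vectors contains a Dynkin subalgebra, so it is coisotropic and free. The kernel of $\omega|_\n$ is $[\n,\n]\oplus\C x$, where $x=ae_{-\alpha_1}+be_{-\alpha_3}$ with $ab\neq0$. Hence $[\n,\n]\oplus\C x\oplus\C e_{-\alpha_2}$ is $\chi$-admissible. Unlike a Dynkin subalgebra of $e$, it contains a regular nilpotent element.
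\end{example}

\section{Ideals and reduction modulo $p$}\label{s:modp}

In this section $e$ is again arbitrary. We prove a criterion for the existence of Whittaker vectors, and then a property shared by all finite $W$-algebras.

\subsection{}
Let $R\subset\C$ be a finitely generated subring, and $\g_R$ the Chevalley form of $\g$ over $R$. We take $R$ so large that the finitely many data under discussion are defined over it, and we invert finitely many elements when needed.

For infinitely many primes $p$ there is a homomorphism $R\to\mathbb F_p$: specialize $R$ into a number field, and use the primes which split completely there (cf.\ \cite[\S4]{Pr4}). We use only such homomorphisms, with $p$ large. A subscript $\kk$ denotes base change to $\kk=\overline{\mathbb F}_p$. The reduction of $Z(\g)$ is then the Harish-Chandra centre $U(\g_\kk)^{G_\kk}$. For $\eta\in\g_\kk^*$, let $U_\eta(\g_\kk)$ be the reduced enveloping algebra, in which $x^p-x^{[p]}=\eta(x)^p$. We need four known facts.

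\begin{enumerate}
\item[(F1)] If the Harish-Chandra centre acts on a simple $\g_\kk$-module by the reduction of a fixed character of $Z(\g)$, then the $p$-character $\eta$ of that module is nilpotent.

\item[(F2)] The dimension of a simple $U_\eta(\g_\kk)$-module is divisible by $p^{(\dim G_\kk\cdot\eta)/2}$ \cite{Pr1}.

\item[(F3)] For nilpotent $\eta$, two simple $U_\eta(\g_\kk)$-modules with the same Harish-Chandra character lie in the same block \cite[\S3]{BrG}.

\item[(F4)] The algebra $W=H_e$ has a finitely generated $R$-form $W_R$, compatible with the Kazhdan filtration. The algebra $W_\kk$ is finite over a central subalgebra $Z_p$. The generators of $Z_p$ have Kazhdan degree at most $pD$, with $D$ independent of $p$, and its spectrum is the Frobenius twist of the Slodowy slice $\cS_\kk$. For $\eta\in\cS_\kk$, the fibre $W_\eta$ of $W_\kk$ satisfies
\[
U_\eta(\g_\kk)\simeq\Mat_{p^d}(W_\eta),\qquad d=\tfrac12\dim\OO .
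\]
The resulting equivalence is given by Whittaker vectors, so it respects Harish-Chandra characters. See \cite[\S2]{Pr4} and \cite[\S\S8--9]{GT}.
\end{enumerate}

Let us recall the reason for (F1); see \cite{Ja}. After a conjugation, the module is a quotient of a baby Verma module whose highest weight $\nu$ satisfies $\nu(x)^p-\nu(x^{[p]})=\eta(x)^p$ on the Cartan subalgebra. The fixed character is given by a weight defined over $R$, and $\nu$ is conjugate to its reduction under the dot action. So $\nu$ is defined over $\mathbb F_p$, and $\eta$ vanishes on a Borel subalgebra.

\subsection{}
For an ideal $I$ of $U$, let $\cV(I)\subset\g^*$ be its associated variety. For Dynkin subalgebras the following criterion is known from \cite{Ma,Lo,Gi,Pr4}. We need it without any grading, and we adapt the method of \cite{Pr4}.

\begin{proposition}\label{p:Whit}
Let $I$ be a primitive ideal of $U$, let $\fu$ be an ad-nilpotent subalgebra, and let $\psi$ be a character of $\fu$. Put $\fu_\psi=\{x-\psi(x):x\in\fu\}$. Then $I+U\fu_\psi\neq U$ if and only if $\psi$ is the restriction of an element of $\cV(I)$.
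\end{proposition}

\begin{proof}
Put $I_R=I\cap U(\g_R)$ and $B_R=U(\g_R)/I_R$. By generic freeness we may assume that $\gr B_R$, taken for the PBW filtration, is free over $R$. Then $\gr B_\kk$ defines the reduction $\cV_\kk$ of $\cV(I)$.

Let $Y\subset\g_\kk^*$ be the set of $p$-characters of the simple $B_\kk$-modules. It is the support of $B_\kk$ over the $p$-centre, so it is closed. It is $G_\kk$-stable, because $I_R$ is stable under the divided powers $(\ad e_\alpha)^n/n!$. By (F1) it is a union of nilpotent orbits, hence a cone. The PBW filtration is a good filtration of $B_\kk$ over the $p$-centre, whose generators $x^p-x^{[p]}$ have symbols $x^p$. So the support $\cV_\kk$ of $\gr B_\kk$ is the asymptotic cone of $Y$. Therefore $Y=\cV_\kk$.

The polynomial identity $(\ad x)^{\dim\g}=0$ holds on $\fu_\kk$, so $x^{[p]}=0$ for $x\in\fu_\kk$. On a simple module with $p$-character $\eta$, the element $(x-\psi(x))^p$ then acts by the scalar $(\eta(x)-\psi(x))^p$. By Engel's theorem, this module has a nonzero vector killed by $\fu_\psi$ if and only if $\eta$ restricts to $\psi$.

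Thus $B_\kk/B_\kk\fu_\psi\ne0$ if and only if some element of $\cV_\kk$ restricts to $\psi$. For suitable $R$, each of these two conditions is equivalent to its counterpart over $\C$. This follows from generic freeness, applied to $B_R/B_R\fu_\psi$ and to the coordinate ring of $\{\eta\in\cV(I):\eta|_\fu=\psi\}$.
\end{proof}

\subsection{}
Recall that the centre of $W=H_e$ is $Z(\g)$ \cite[\S5, footnote 2]{Pr3}.

\begin{lemma}\label{l:vertex}
Let $J$ be a proper ideal of $W$ containing a maximal ideal of $Z(\g)$, and let $B=W/J$. For suitable $R$ and all large $p$, the algebra $B_\kk$ has a simple module which is a $W_\chi$-module.
\end{lemma}

\begin{proof}
Give $B$ the Kazhdan filtration $F$, and let $\delta$ be its Gelfand--Kirillov dimension. By generic freeness we may assume that
\[
\dim F_nB_\kk=\dim F_nB\le an^\delta\qquad(n\ge1),
\]
where $a$ is independent of $p$. In particular $B_\kk$ also has Gelfand--Kirillov dimension $\delta$. So its support $Y\subset\cS_\kk$ over $Z_p$ has an irreducible component $Y_0$ of dimension $\delta$.

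By (F1) and (F4), a dense open subset of $Y_0$ lies in one nilpotent orbit $\OO'$. Put $2\delta'=\dim\OO'-\dim\OO$. By transversality, $\cS_\kk\cap\OO'$ has pure dimension $2\delta'$. Hence $\delta\le2\delta'$.

Let $\rho$ be the generic rank of the restriction of the $Z_p$-module $B_\kk$ to the reduced variety $Y_0$. Its fibre at a general point $\eta\in Y_0$ is a nonzero quotient algebra of $W_\eta$. By (F2) and (F4), the simple $W_\eta$-modules have dimension at least $p^{\delta'}$. So $\rho\ge p^{2\delta'}$.

On the other hand, choose $\rho$ elements of $B_\kk$, say in $F_{n_0}B_\kk$, which are linearly independent at the generic point of $Y_0$. Choose also $\delta$ generators of $Z_p$ which are algebraically independent on $Y_0$. The products of the former with the monomials in the latter are linearly independent. Thus
\[
\dim F_nB_\kk\ \ge\ \rho\binom{\lfloor(n-n_0)/(pD)\rfloor+\delta}{\delta}\qquad(n\ge n_0).
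\]
Letting $n\to\infty$, we obtain $p^{2\delta'}\le\rho\le a\,\delta!\,D^\delta p^\delta$. For $p>a\,\delta!\,D^\delta$ this forces $2\delta'\le\delta$.

So $Y_0$ is the closure of an irreducible component of $\cS_\kk\cap\OO'$. It is therefore stable under the Kazhdan action of $\kk^*$, which contracts $\cS_\kk$ to $\chi$. Hence $\chi\in Y$.
\end{proof}

\begin{proposition}\label{p:rigid}
Let $H$ be an algebra Morita equivalent to $H_e$, and let $K$ be an ideal of $H$ containing a maximal ideal of the centre. Let $z\in H$ be such that $\ad z$ is locally nilpotent on $H$. If $z^n(z-1)^n\in K$, then $z^n\in K$ or $(z-1)^n\in K$.
\end{proposition}

\begin{proof}
Suppose not. The image of $\C[z]$ in $\bar H=H/K$ then contains an idempotent $\pi\ne0,1$ with $z^n\pi=0$ and $(z-1)^n(1-\pi)=0$. On $\pi\bar H(1-\pi)$ the operator $\ad z+1$ is nilpotent, while $\ad z$ is locally nilpotent. So this space is zero, and likewise $(1-\pi)\bar H\pi=0$. Thus $\pi$ is central. We obtain proper ideals $K_0,K_1\supset K$ with $z^n\in K_0$ and $(z-1)^n\in K_1$.

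Write $H=\epsilon\Mat_r(W)\epsilon$, where $\epsilon$ is an idempotent and $\sum_ia_i\epsilon b_i=1$ for some $a_i,b_i\in\Mat_r(W)$. Then $K_j=\epsilon\Mat_r(J_j)\epsilon$, where $J_0$ and $J_1$ are proper ideals of $W$ containing the same maximal ideal of $Z(\g)$. Take $R$ so that all these data and relations are defined over it.

The $R$-algebra $H_R=\epsilon\Mat_r(W_R)\epsilon$ is generated by the elements $\epsilon a_i\epsilon$, $\epsilon b_i\epsilon$ and $\epsilon b_iwa_j\epsilon$, where $w$ runs over a finite generating set of $\Mat_r(W_R)$. For large $p$ the operator $(\ad z)^p$ kills these generators. In characteristic $p$ this operator equals $\ad(z^p)$. Hence $z^p$ is central in $H_\kk$.

By Lemma~\ref{l:vertex}, there are simple $W_\chi$-modules $L_0$ and $L_1$ killed by the reductions of $J_0$ and $J_1$. By (F3) and (F4) they lie in the same block. So $\epsilon L_0^r$ and $\epsilon L_1^r$ are simple modules in the same block of $\epsilon\Mat_r(W_\chi)\epsilon$, and the central element $z^p$ acts on them by the same scalar. But for $p\ge n$ it acts by $0$ on the first, and by $1$ on the second, since $z^p-1=(z-1)^p$. This is a contradiction.
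\end{proof}

\section{Counterexamples for non-distinguished elements}\label{s:counter}

In this section $e$ is neither zero nor distinguished. Let $\fs$ be the span of an $\lsl_2$-triple $(e,h,f)$. Its centralizer $\g^\fs$ is reductive and nonzero.

\begin{theorem}\label{t:counter}
There is a $\chi$-admissible subalgebra $\m$ such that $H(\m)$ is not Morita equivalent to the finite $W$-algebra of any nilpotent element of any simple Lie algebra.
\end{theorem}

We construct $\m$ in \S\S\ref{ss:z}--\ref{ss:tilt}, compute the centre of $H(\m)$ in \S\ref{ss:centre}, and then contradict Proposition~\ref{p:rigid}.

\subsection{}\label{ss:z}
We begin by moving the Dynkin grading until a nilpotent element of $\g^e$ has degree zero.

\begin{lemma}\label{l:z}
There are a rational element $t\in\g^\fs$, a number $s\in\Q_{\ge0}$ and a nonzero $z\in\g^e$ such that, for the grading $\g=\bigoplus\g_j$ defined by $h+st$,
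\[
\g^e\subset\g_{\ge0},\qquad z\in\g_0,\qquad[t,z]=\kappa z\ \text{ with }\kappa\ne0 .
\]
Unless $\OO$ is the minimal orbit in type $\mathbf G_2$, they can be chosen so that $\la y,z\ra=1$ for some $y\in\Ob\cap\g_0$.
\end{lemma}

\begin{proof}
Take a nonzero rational $t\in\g^\fs$. It acts nontrivially on $\g^e$, because $\g^e$ generates the $\fs$-module $\g$. Changing the sign of $t$, we may assume that it has a negative eigenvalue there. Let $s$ be the least value of $-i/\kappa$ over the joint eigenvalues $(i,\kappa)$ of $(h,t)$ on $\g^e$ with $\kappa<0$. Let $z$ be a joint eigenvector which realizes it. This gives the first assertion.

The element $z$ is nilpotent, since $\kappa\neq0$. So, relative to a Cartan subalgebra of $\g_0$, it pairs nontrivially with some root vector of $\g_0$. This proves the second assertion when $\Ob$ contains all root vectors.

The variety $\Ob$ always contains the long root vectors. By the closure order \cite{CM}, it fails to contain the short ones only for the minimal orbits in types $\mathbf C_n$, $\mathbf F_4$, $\mathbf G_2$, and for the partitions $(2^{2k},1^{2n+1-4k})$ in type $\mathbf B_n$. Leaving $\mathbf G_2$ aside, take $e$ and a long root $\beta$ as follows:
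\[
\begin{array}{c|c|c}
\g&e&\beta\\ \hline
\mathbf B_n&\sum_{i=1}^ke_{\varepsilon_{2i-1}+\varepsilon_{2i}}&\varepsilon_1-\varepsilon_2\\
\mathbf C_n&e_{2\varepsilon_1}&2\varepsilon_2\\
\mathbf F_4&e_{\varepsilon_1+\varepsilon_2}&\varepsilon_1-\varepsilon_2
\end{array}
\]
The $\lsl_2$-subalgebra of $\beta$ commutes with those of the roots occurring in $e$. So we can take $s=0$, $t=\beta^\vee$, $z=e_\beta$ and $y\in\C e_{-\beta}$.
\end{proof}

Fix such data. The form $\omega$ is symplectic on $\g_{-1}$, and it is invariant under the solvable Lie algebra $\C t+\C z$. Choose a Lagrangian $\fl\subset\g_{-1}$ stable under this algebra, and put
\[
\m_0=\fl\oplus\g_{<-1},\qquad\m^+=\m_0\oplus\C z .
\]
These are ad-nilpotent subalgebras, and $[\m^+,\m^+]\subset\m_0\cap\ker\chi$. For $c\in\C$, let $\psi_c$ be the character of $\m^+$ which equals $\chi$ on $\m_0$ and takes the value $c$ at $z$. Thus $\psi_0=\chi|_{\m^+}$.

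Choose an integer $q>0$ such that $\g_j=0$ unless $qj\in\mathbb Z$. Let $\gamma:\C^*\to G$ be the cocharacter for which $\gamma(u)$ acts on $\g_j$ by $u^{qj}$.

\begin{lemma}\label{l:m0}
{\rm(i)} The subalgebra $\m_0$ is $\chi$-admissible, and the centre of $H(\m_0)$ is $Z(\g)$.

{\rm(ii)} The character $\psi_c$ is the restriction of an element of $\Ob$ if and only if $c=0$.
\end{lemma}

\begin{proof}
(i) This is essentially \cite[Theorem 1]{BG}. For real $r\in[0,s]$, let $\fu_r$ be the sum of the eigenspaces of $\ad(h+rt)$ with eigenvalues $\le-1$. The eigenvalues of $h+rt$ on $\g^e$ are nonnegative, so $\fu_r$ is free. It is coisotropic, because $\fu_r^\omega$ is the sum of $\g^e$ and of the eigenspaces with eigenvalues $<-1$. For $r'$ near $r$ we have $\fu_{r'}\subset\fu_r$. So the connectedness class of the polarizations of $\fu_r$ is locally constant in $r$, hence constant. Now $\m_0$ is a polarization of $\fu_s$, and $\fu_0$ contains a Dynkin subalgebra. Therefore $H(\m_0)\simeq H_e$ as $Z(\g)$-algebras.

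(ii) Let $Y=\Ob\cap(e+\m_0^\perp)$ and $M_0=\exp\ad\m_0$. Since $\m_0^\perp\subset\g_{\le1}$, the action $u\mapsto u^{2q}\gamma(u)^{-1}$ contracts $Y$ to $e$. So every irreducible component of $Y$ contains $e$. The tangent space $T_eY$ lies in $[\g,e]\cap\m_0^\perp=[\m_0,e]$, which is the tangent space of the closed orbit $M_0\cdot e\subset Y$. It follows that $Y=M_0\cdot e$. The group $M_0$ fixes every character of $\m^+$, so each element of $Y$ restricts to $\psi_0$.
\end{proof}

\subsection{}\label{ss:tilt}
We now replace the line of characters $\psi_c$ by another line through $\psi_0$. Given $\lambda\in\m_0^*$, define $\psi'_c\in(\m^+)^*$ by
\[
\psi'_c|_{\m_0}=\chi-c\lambda,\qquad\psi'_c(z)=c .
\]

\begin{lemma}\label{l:line}
There is $\lambda\in\m_0^*$ with the following properties.
\begin{enumerate}
\item[(a)] There exist a nonempty Zariski open set $C\subset\C$, \'etale maps $c_0,c_1:C\to\C$ with $0\in c_0(C)$, and a morphism $g:C\to N_G(\m^+)$ such that
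\[
g(u)\cdot\psi_{c_0(u)}=\psi'_{c_1(u)}\qquad(u\in C).
\]
\item[(b)] The form $\psi'_c$ is the restriction of an element of $\Ob$ if and only if $c\in\{0,1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Case I: $\OO$ is not the minimal orbit in type $\mathbf G_2$.} Take $\lambda=\chi|_{\m_0}$. The form $\gamma(u)\cdot\psi_c$ equals $u^{2q}\chi$ on $\m_0$ and takes the value $c$ at $z$. So (a) holds with $C=\C^*$, $g=\gamma$ and $c_0=c_1=1-u^{2q}$. Together with Lemma~\ref{l:m0}(ii), this gives (b) for $c\ne1$. Finally, $\psi'_1$ is the restriction of the element $y\in\Ob\cap\g_0$ of Lemma~\ref{l:z}.

\emph{Case II: $\OO$ is the minimal orbit in type $\mathbf G_2$.} Here $\g^\fs\simeq\lsl_2$, and we take $s=0$ and $t,z\in\g^\fs$ with $[t,z]=2z$. We have $\g_{\le-3}=0$, and $\g_{-1}$ is the simple $\g^\fs$-module of dimension $4$. The Lagrangian $\fl$ is spanned by the vectors of $t$-weights $1$ and $3$. Let $v\in\g_{-1}$ be a nonzero vector of weight $-1$. Then $[v,z]$ is a nonzero vector of weight $1$, so we can scale $v$ to get $\omega(v,[v,z])=2$.

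Take $\lambda=\omega(v,\cdot)|_{\m_0}$ and $g(u)=\exp(u\ad v)$. This element normalizes $\m^+$, and
\[
(g(u)\cdot\psi_c)|_{\m_0}=\chi-u\lambda,\qquad(g(u)\cdot\psi_c)(z)=c+u^2 .
\]
Thus $g(u)\cdot\psi_{u-u^2}=\psi'_u$ for all $u\in\C$. Lemma~\ref{l:m0}(ii) gives (b), and (a) holds with $C=\C\setminus\{\frac12\}$, $c_0=u-u^2$ and $c_1=u$.
\end{proof}

By (a), $\psi'_c$ is a character of $\m^+$ for infinitely many $c$, hence for all $c$. We define
\begin{equation}\label{e:m}
\m=\ker(\psi'_1-\psi'_0)=\{x+\lambda(x)z:\ x\in\m_0\}.
\end{equation}
This is an ideal of $\m^+$. It has the same dimension as $\m_0$ and the same image in $\g/\g^e$, so it is $\chi$-admissible. Moreover $\m^+=\m\oplus\C z$, and $\psi'_c$ is the character which equals $\chi$ on $\m$ and takes the value $c$ at $z$.

Since $[\m^+,\m^+]\subset\m_0\cap\m\cap\ker\chi$, the element $z$ defines an element of $H(\m_0)$ and an element of $H(\m)$. On both algebras $\ad z$ is locally nilpotent, because it is so on $U$.

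\begin{example}\label{ex:sl3}
Let $\g=\lsl_3$ and $e=E_{12}$. We may take $h+st=\frac13\operatorname{diag}(4,-2,-2)$ and $z\in\C E_{32}$. Then $\m_0=\C E_{21}\oplus\C E_{31}$, and for a suitable scaling of $z$,
\[
\m=\C(E_{21}+E_{32})\oplus\C E_{31}.
\]
The function $z$ takes the values $0$ and $1$ at the points $E_{12}$ and $E_{23}$ of $\OO\cap(e+\m^\perp)$.
\end{example}

\subsection{}\label{ss:centre}
Proposition~\ref{p:rigid} refers to the whole centre of the algebra, so we must determine it. We do this by showing that $H(\m)$ and $H(\m_0)$ become isomorphic after an \'etale base change in the variable $z$.

\begin{lemma}\label{l:centre}
The centre of $H(\m)$ is the image of $Z(\g)$.
\end{lemma}

\begin{proof}
Put $\m_1=\m$. For $i=0,1$, write $Q_i=Q(\m_i)$ and $H_i=H(\m_i)$. Let $\mathcal D$ be the algebra of differential operators on the curve $C$ of Lemma~\ref{l:line}, and let $\cU=U\otimes\mathcal D$. Let $\cI_i$ be the left ideal of $\cU$ generated by $(\m_i)_\chi$ and $z-c_i$. Put $\cH_i=\End_\cU(\cU/\cI_i)^{\rm op}$. This is the subspace of $\cU/\cI_i$ killed by $\ad\m_i$ and by $\ad(z-c_i)$.

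\emph{Step 1: $\cH_0\simeq\cH_1$ as $Z(\g)$-algebras.} There is an automorphism of $\cU$ which fixes $\C[C]$ and satisfies
\[
x\longmapsto g(u)\cdot x\quad(x\in\g),\qquad\frac d{du}\longmapsto\frac d{du}-g'(u)g(u)^{-1}.
\]
Here $g(u)\cdot x$ and $g'(u)g(u)^{-1}$ are viewed in $\g\otimes\C[C]$. This automorphism fixes $Z(\g)$. The ideals $\cI_0$ and $\cI_1$ are generated by the elements $x-\psi_{c_0}(x)$ and $x-\psi'_{c_1}(x)$ respectively, with $x\in\m^+\otimes\C[C]$. By Lemma~\ref{l:line}(a), the automorphism maps $\cI_0$ onto $\cI_1$.

\emph{Step 2: description of $\cH_i$.} As $c_i$ is \'etale, $\partial_i=d/dc_i$ is a regular vector field, and $\mathcal D=\bigoplus_n\partial_i^n\C[C]$. Let $z$ act on $\C[C]$ by $c_i$, and on $Q_i$ by right multiplication. Then
\[
\cU/\cI_i=\bigoplus_{n\ge0}\partial_i^n\,\bigl(Q_i\otimes_{\C[z]}\C[C]\bigr).
\]
Since $\C[C]$ is flat over $\C[z]$, the $\m_i$-invariants are obtained by replacing $Q_i$ with $H_i$. On them, $\ad(z-c_i)$ acts by $\partial_i^nb\mapsto\partial_i^n[z,b]+n\partial_i^{n-1}b$. As $\ad z$ is locally nilpotent, an element of the kernel is determined by its coefficient of $\partial_i^0$, and that coefficient is arbitrary. So if we put
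\[
\iota_i(a)=\sum_{n\ge0}\frac{(-1)^n}{n!}(\ad z)^n(a)\otimes\partial_i^n\qquad(a\in H_i),
\]
then $a\otimes\varphi\mapsto\iota_i(a)\varphi$ is a bijection $H_i\otimes_{\C[z]}\C[C]\to\cH_i$. The map $\iota_i$ is a homomorphism of $Z(\g)$-algebras. It is injective, because $Q_i$ is free over $\C[z]$.

\emph{Step 3: the centre of $\cH_0$ is $Z(\g)$.} The element $t$ normalizes $\m_0$ and centralizes $e$, so it belongs to $H_0$. We have $\iota_0(t)=t+\kappa z\partial_0$. Under the bijection of Step 2, the commutator with $\iota_0(t)$ becomes the operator
\[
a\otimes\varphi\longmapsto[t,a]\otimes\varphi+a\otimes\kappa c_0\,\partial_0(\varphi),
\]
which is defined on all of $Q_0\otimes_{\C[z]}\C[C]$. By the PBW theorem, $Q_0$ has a $\C[z]$-basis $(b_j)$ of eigenvectors of $\ad t$. If the operator kills $\sum b_j\otimes\varphi_j$, then each nonzero $\varphi_j$ is an eigenfunction of $c_0\partial_0$. Expanding at a zero of $c_0$, where $c_0$ is a local parameter, we see that $\varphi_j$ is a scalar multiple of $c_0^n$ for some integer $n\ge0$.

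A central element of $\cH_0$ therefore lies in $Q_0\otimes1$. Being $\m_0$-invariant, it equals $\iota_0(a)$ for some $a\in H_0$. Then $a$ is central in $H_0$, so $a\in Z(\g)$ by Lemma~\ref{l:m0}(i).

\emph{Conclusion.} Let $a$ be central in $H_1$. Then $\iota_1(a)=a\otimes1$ commutes with $\iota_1(H_1)$ and with $\C[C]$, so it is central in $\cH_1$. By Steps 1 and 3 it comes from $Z(\g)$. Since $\iota_1$ is injective, so does $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:counter}]
Let $\m$ be given by \eqref{e:m}. There is a primitive ideal $I$ of $U$ with $\cV(I)=\Ob$ \cite[Theorems 1.2.2 and 1.2.3]{Lo}. Consider the $(U,H(\m))$-bimodule $E=Q(\m)/IQ(\m)$. For $c\in\C$ we have
\[
E/E(z-c)=U/\bigl(I+U\m^+_{\psi'_c}\bigr).
\]
By Proposition~\ref{p:Whit} and Lemma~\ref{l:line}(b), this is nonzero if and only if $c\in\{0,1\}$.

The module $E$ is cyclic over $U\otimes\C[z]$. By generic freeness, it becomes free over $\C[z][F^{-1}]$ after inverting some nonzero polynomial $F$. Almost all its fibres vanish, so this localization is zero. As $E$ is cyclic, a power of $F$ kills it. Thus $z$ has a minimal polynomial on $E$. Its roots are the numbers $c$ with $E\neq E(z-c)$, namely $0$ and $1$.

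Let $K$ be the annihilator of $E$ in $H(\m)$. For large $n$ it contains $z^n(z-1)^n$, but it contains neither $z^n$ nor $(z-1)^n$. It also contains the image of $I\cap Z(\g)$, which by Lemma~\ref{l:centre} is a maximal ideal of the centre of $H(\m)$. Finally, $\ad z$ is locally nilpotent on $H(\m)$. Proposition~\ref{p:rigid} holds for every simple Lie algebra and every nilpotent element, so $H(\m)$ is not Morita equivalent to any finite $W$-algebra.
\end{proof}

\end{document}
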